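\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\g{\gamma}
\def\Ind{\mathcal{I}}
\def\V{\mathcal{V}}
\def\scal#1#2{\langle #1, #2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}

\title[Algebraic solutions to the $\gamma$-harmonic equation]
{Classification of algebraic solutions to the $\gamma$-harmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify algebraic $\gamma$-harmonic functions in the plane
without assuming that they are quasiradial. Locally, they are given
by finite sums over the rational points of a conic. An algebraic
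solution defined outside a finite set is quasiradial, up to a
translation and an additive constant, unless its gradient has
constant length. This holds for all $|\g|>1$ and for the Aronsson
equation $\g=1$. Together with the recent joint radical inequality,
it shows that for $|\g|>1$ the number of such solutions, up to the
obvious symmetries, is bounded by a constant independent of $\g$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{main}
(\g-1)|\nabla u|^2\Delta u+2(u_x^2u_{xx}+2u_xu_yu_{xy}+u_y^2u_{yy})=0,
\end{equation}
where $\g$ is real and either $|\g|>1$ or $\g=1$. For $|\g|>1$ this
is the $p$-Laplace equation with exponent $2\g/(\g-1)$, and a
\textit{$\g$-harmonic function} is a weak solution. For $\g=1$ it is
the Aronsson equation, and we mean a viscosity solution. In both
cases solutions belong to $C^1$, see \cite{Lew83}, \cite{Savin}. A
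solution is \textit{algebraic} if $P(x,y,u)\equiv0$ for some nonzero
polynomial $P$, not necessarily irreducible.

The basic examples are the homogeneous, or \textit{quasiradial},
solutions, see \cite{Ar84}, \cite{Ar86}, \cite{KV}. Write $z=x+iy$.
Besides the radial solution $u_0=|z|^{2/(\g+1)}$, there is an
\textit{$N$-solution} for each integer $N\ne0,1$:
\begin{equation}\label{param}
z=h\bigl(\mu e^{i\tau}+e^{-i(2N-1)\tau}\bigr),\qquad
u_N=h^k\cos N\tau,\qquad k=\frac{N(\mu+1)}{\mu+2N-1}.
\end{equation}
Here $h>0$, $\tau\in\R$, and $\mu$ is the root of larger modulus of
\begin{equation}\label{mu}
\mu^2-2N\g\mu+2N-1=0.
\end{equation}
The solution $u_N$ is entire for $N\geq2$ and singular at the origin
for $N\leq0$.

For $N\geq2$, the representation (\ref{param}) is due to Tkachev
\cite{Tk}. He used it to decide which entire quasiradial solutions
are algebraic. All of them are if $\g=1$. If $|\g|=p/q>1$ in lowest
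terms, only finitely many are, since their indices satisfy
$N<q^2(p^2+2-q^2)/(2p^2)$. This leaves two questions. Are there
entire algebraic solutions which are not quasiradial? Can the number
of algebraic solutions really grow with $q$?

Earlier work related to the first question deals with polynomials or
with asymptotics. Lewis \cite{Lew80} excluded nonlinear polynomial
solutions in the plane for $|\g|>1$, and this has just been extended
to all dimensions \cite{LC1}, \cite{LC2}. Near a critical point a
planar solution is asymptotic to a quasiradial one \cite{Ar89},
\cite{IM}. Xu \cite{Xu} proved a similar statement at infinity for
entire solutions of the Aronsson equation with polynomial growth.

We answer both questions in the negative, and we also allow isolated
singularities. For rational $\g$ put
$$
\Ind(\g)=\{N\in\Z\setminus\{1\}:\ N^2\g^2-2N+1
\text{ is the square of a rational number}\}.
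$$
Our main result (Theorem~\ref{thm:global}) is as follows.
\textit{Let $u$ be an algebraic $\g$-harmonic function in the
complement of a finite set, and let $|\nabla u|$ be nonconstant. Then
$\g$ is rational and}
\begin{equation}\label{equiv}
u(z)=c\,u_N\bigl(e^{i\phi}(z-z_0)\bigr)+c',\qquad N\in\Ind(\g),
\end{equation}
\textit{with real constants $c\ne0$, $c'$, $\phi$ and a point
$z_0$.} If $|\g|>1$, or if $u$ is entire, the condition on
$|\nabla u|$ excludes only affine functions.

The proof starts from a local classification
(Theorem~\ref{thm:local}). A solution with nondegenerate Hessian is
algebraic exactly when its Legendre transform, in polar coordinates
$r,\theta$, is a finite sum of terms $cr^a\cos(b\theta+\phi)$ with
rational $a$ and $b$. In particular, for irrational $\g$ every
algebraic solution in any domain is affine.

In Section~\ref{sec:count} we count the solutions (\ref{equiv}). For
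$|\g|=p/q>1$ we obtain
$$
\#\Ind(\g)\leq 1+C_1(\log q)^{3/2}
\qquad\text{and}\qquad
\#\Ind(\g)\leq C_2,
$$
with absolute constants $C_1$, $C_2$. The first estimate follows from
a theorem of Coppersmith, Howgrave-Graham and Nagaraj \cite{CHN}. The
second uses the joint radical inequality, a case of Vojta's
conjecture from the recent preprint and formalization \cite{OAI}. We
apply it in the way devised by Radomskii \cite{Rad} for divisors in
short intervals. Nothing else in the paper depends on \cite{OAI}.

\section{The hodograph equation}

We identify $\R^2$ with $\C$, write $\scal{\cdot}{\cdot}$ for the
Euclidean scalar product, and put
$$
G=u_x+iu_y,\qquad \sigma=\frac{\g-1}{\g+1}.
$$
Thus $\sigma\geq0$ and $\sigma\ne1$. Standard facts on semialgebraic
sets, such as cell decomposition and the properties of dimension, can
be found in \cite{BCR}.

Suppose that $u$ is smooth near a point where $G\ne0$. Let $u_{ij}$
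be the entries of $D^2u$ in the frame $G/|G|$, $iG/|G|$. Then
(\ref{main}) says that $u_{11}+\sigma u_{22}=0$, so that
\begin{equation}\label{det}
\det D^2u=-\sigma u_{22}^2-u_{12}^2\leq0.
\end{equation}

\begin{lem}\label{lem:cells}
Let $u$ be an algebraic $\g$-harmonic function in a semialgebraic
domain $\Omega$. Then $u$ and $G$ are semialgebraic. Outside a
semialgebraic set of dimension at most one, $\Omega$ is a finite
union of semialgebraic domains, called cells, in each of which $u$ is
real analytic and one of the following holds:
\begin{itemize}
\item[(a)] $G$ is constant;
\item[(b)] $\g=1$, $|G|$ is a positive constant, and $\ker D^2u=\R G$;
\item[(c)] $G\ne0$ and $\det D^2u<0$.
\end{itemize}
There is no cell of type {\rm(c)} if and only if $|G|$ is constant in
$\Omega$. In that case $u$ is affine, provided that $|\g|>1$ or
$\Omega=\C$.
\end{lem}

\begin{proof}
Take $P$ real and square-free, and remove from $\Omega$ the zeros of
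its leading coefficient and discriminant with respect to $u$. On each
of the finitely many remaining components, $u$ is the $j$-th real
root of $P$ for a fixed $j$, hence analytic and semialgebraic. By
continuity $u$ is semialgebraic in $\Omega$, and so is $G$.

Remove also the boundaries of the sets where $G=0$ and where $D^2u$
has a given rank, and take the components of the rest as cells. If
$G\ne0$ and $\det D^2u=0$, then (\ref{det}) gives
$u_{12}=\sigma u_{22}=u_{11}=0$. Hence $\nabla|G|=0$, and $D^2u=0$
unless $\sigma=0$. This gives the three types.

In a cell of type (c) the map $G$ is open, so $|G|$ is not constant.
If there is no such cell, the continuous function $|G|$ takes
finitely many values and is constant. For $|\g|>1$ the same applies
to $G$ itself.

Finally, let $|G|\equiv c>0$ in $\C$. By Peano's theorem $G/c$ has an
integral curve defined on $\R$. The $c$-Lipschitz function $u$ grows
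along it at the rate $c$, so the curve is a straight line $z_0+s\nu$,
$|\nu|=1$. Letting $s\to\pm\infty$ in
$|u(z)-u(z_0)-cs|\leq c|z-z_0-s\nu|$, we get
$u(z)=u(z_0)+c\scal{z-z_0}{\nu}$.
\end{proof}

We now pass to the hodograph plane. This is a classical device for
(\ref{main}); see \cite{Ar89}, \cite{IM} and, for $\g=1$,
\cite{Bru}. Near a point where $G\ne0$ and $\det D^2u\ne0$, choose a
branch of $\omega=t+i\theta=\log G$. We use $t,\theta$ as coordinates
and call the Legendre transform
$$
v=\scal{z}{e^\omega}-u
$$
the \textit{potential} of $u$. Since $v_t=\scal{z}{e^\omega}$ and
$v_\theta=\scal{z}{ie^\omega}$, the solution is recovered from
\begin{equation}\label{inverse}
z=Z_v(\omega):=e^{-t+i\theta}(v_t+iv_\theta),\qquad
u=U_v(\omega):=v_t-v.
\end{equation}
The Hessian of $v$ with respect to $e^\omega$ is $(D^2u)^{-1}$. Its
diagonal entries in the frame used above are $e^{-2t}(v_{tt}-v_t)$
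and $e^{-2t}(v_t+v_{\theta\theta})$. Therefore (\ref{main}) becomes
\begin{equation}\label{hod}
\sigma v_{tt}+(1-\sigma)v_t+v_{\theta\theta}=0.
\end{equation}
Conversely, if $v$ solves (\ref{hod}), then (\ref{inverse}) defines a
local solution of (\ref{main}) with gradient $e^\omega$ wherever the
Jacobian
\begin{equation}\label{jac}
\det DZ_v=-e^{-2t}\bigl(\sigma(\partial_tU_v)^2+(\partial_\theta U_v)^2\bigr)
\end{equation}
is nonzero. The function $e^{at+ib\theta}$ solves (\ref{hod}) exactly
when
\begin{equation}\label{conic}
\sigma a^2+(1-\sigma)a=b^2.
\end{equation}

\begin{defn}
An \textit{admissible sum} is a finite sum
$$
v=\sum_jc_je^{a_jt}\cos(b_j\theta+\phi_j),\qquad c_j,\phi_j\in\R,
$$
where the $(a_j,b_j)$ are rational points of (\ref{conic}) with
$b_j\geq0$.
\end{defn}

Since $a_j$ determines $b_j$, we always take the $a_j$ distinct and
omit terms which vanish identically. Admissible sums form a vector
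space closed under differentiation. The terms with $a_j=0$ and
$a_j=1$ are the constants and the functions $\scal{z_0}{e^\omega}$.
We call them \textit{trivial}: they only add constants to $U_v$ and
$Z_v$.

\begin{thm}\label{thm:local}
Let $u$ be a real analytic solution of {\rm(\ref{main})} near a point
where $G\ne0$ and $\det D^2u\ne0$. Then $u$ is algebraic if and only
if its potential is an admissible sum.
\end{thm}

\begin{proof}
Put $r=e^t$, $w=e^{i\theta}$. If $v$ is admissible, then by
(\ref{inverse}) the functions $x,y,u$ are Laurent polynomials in
$r^{1/m}$, $w^{1/m}$ for some $m$. Hence they are algebraically
dependent.

Conversely, let $u$ be algebraic. Then $u_x,u_y,r,w,v$ are algebraic
over $\C(x,y)$. As $r$ and $w$ are algebraically independent, $v$ is
algebraic over $\C(r,w)$. We shall show that $v$ has no poles or
branching away from $w=0,\infty$. The argument is an algebraic form
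of the classical fact that singularities follow characteristics and
obey transport equations.

We work in an algebraic closure of the field of germs generated over
$\C$ by $v$ and all $e^{t/m}$, $e^{i\theta/m}$. Let $F$ be the
algebraic closure of $\C(r)$ in it. The derivations
$D_1=r\partial_r$ and $D_2=w\partial_w$ extend uniquely to algebraic
extensions of $\C(r,w)$, and (\ref{hod}) reads
\begin{equation}\label{hod-alg}
\sigma D_1^2v+(1-\sigma)D_1v=D_2^2v.
\end{equation}
On $F$ we have $D_2=0$, while $D_1$ restricts to a derivation
$\delta$ of $F$.

Consider a place of the function field $F(w,v)$ over $F$ which lies
above a point $w=w_0\in F\setminus\{0\}$. With the formal parameter
$s$ given by $w=w_0e^s$, it yields a Puiseux expansion
$$
v=\sum_\alpha f_\alpha s^\alpha,\qquad f_\alpha\in F.
$$
Let $\delta$ act on such series coefficientwise, and put
$\lambda=\delta w_0/w_0$. The derivations $\delta-\lambda\partial_s$
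and $\partial_s$ agree with $D_1$ and $D_2$ on $F(w)$, hence on
$F(w,v)$. Thus (\ref{hod-alg}) takes the form
\begin{equation}\label{hod-s}
(\sigma\lambda^2-1)v_{ss}
-\bigl(2\sigma\lambda\delta+\sigma(\delta\lambda)+(1-\sigma)\lambda\bigr)v_s
+\bigl(\sigma\delta^2+(1-\sigma)\delta\bigr)v=0.
\end{equation}

Suppose that $f_\alpha\ne0$ for some $\alpha\notin\{0,1,2,\dots\}$,
and take the least such $\alpha$. Then $f_{\alpha-1}=f_{\alpha-2}=0$,
and the coefficient of $s^{\alpha-2}$ in (\ref{hod-s}) gives
$\sigma\lambda^2=1$. Hence $\sigma\ne0$ and $\lambda$ is a nonzero
constant. Put $\kappa=(1-\sigma)/(2\sigma)\ne0$ and
$T=\delta+\kappa$. Now (\ref{hod-s}) reduces to
$$
2\lambda Tv_s=(T^2-\kappa^2)v.
$$
The coefficients of $s^{\alpha-1}$ and $s^\alpha$ give
$$
Tf_\alpha=0,\qquad 2\lambda(\alpha+1)Tf_{\alpha+1}=-\kappa^2f_\alpha.
$$
Therefore the element
$g=-2\lambda(\alpha+1)\kappa^{-2}f_{\alpha+1}/f_\alpha$ of $F$
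satisfies $\delta g=1$. This is impossible, because $\log r$ is not
an algebraic function.

So all these expansions are power series in $s$. In other words, the
extension $F(w,v)/F(w)$ is unramified outside $w=0,\infty$, and $v$
has no poles there. By the Riemann--Hurwitz formula, the extension
has genus zero and exactly one place above each of $0$ and $\infty$.
Hence $F(w,v)=F(w^{1/m})$, where $m$ is its degree, and $v$ is a
finite sum $\sum g_bw^b$ with $b\in\frac1m\Z$ and $g_b\in F$. By
(\ref{hod-alg}),
$$
\sigma\delta^2g_b+(1-\sigma)\delta g_b=b^2g_b.
$$
Every exponent $a$ in the Puiseux expansion of $g_b$ at $r=0$ thus
satisfies (\ref{conic}). Consequently $v$ is a finite linear
combination of functions $e^{at+ib\theta}$, where $(a,b)$ are
rational points of (\ref{conic}). It remains to take real parts.
\end{proof}

\begin{cor}\label{cor:irr}
If $\g$ is irrational, then every algebraic $\g$-harmonic function in
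a plane domain is affine.
\end{cor}

\begin{proof}
Write (\ref{conic}) as $\sigma a(a-1)=b^2-a$. For irrational $\sigma$
its rational points have $a\in\{0,1\}$, so $Z_v$ is constant for
every admissible $v$. Hence there are no cells of type (c), and
Lemma~\ref{lem:cells} shows that $u$ is affine in every disk of the
domain.
\end{proof}

For rational $\g$, on the other hand, (\ref{conic}) is a
nondegenerate conic over $\Q$ through the origin. The admissible sums
then form a space of infinite dimension.

\begin{lem}\label{lem:uniq}
If an admissible sum $v$ and its gradient vanish on an analytic arc
$I$, then $v\equiv0$. If $\g=1$ and $t$ is constant on $I$, it
suffices that $v$ vanish on $I$.
\end{lem}

\begin{proof}
For $\g=1$ we have $a_j=b_j^2$, so the frequencies $b_j$ are
distinct. This gives the second assertion. In all other cases $I$
contains an arc which is noncharacteristic for (\ref{hod}). All
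derivatives of the analytic function $v$ vanish on that arc.
\end{proof}

\section{$N$-solutions}\label{sec:N}

Let $(a,b)$ be a real point of (\ref{conic}) with $a\ne0$, $b\geq0$,
and put $\beta(a)=b\sgn a$. For $v=e^{at}\cos b\theta$ we have
\begin{equation}\label{mode}
Z_v=e^{(a-1)t}e^{i\theta}(a\cos b\theta-ib\sin b\theta),\qquad
U_v=(a-1)e^{at}\cos b\theta.
\end{equation}

\begin{lem}\label{lem:wind}
The function $\beta$ is injective, and $\beta(1)=1$. The map $Z_v$ in
{\rm(\ref{mode})} has no zeros. If it has period $2\pi n$ in
$\theta$, where $n$ is a positive integer, then its winding number
about the origin over $0\leq\theta\leq2\pi n$ equals $n(1-\beta(a))$.
\end{lem}

\begin{proof}
Since $\sigma\geq0$, equation (\ref{conic}) has at most one root $a$
of each sign if $b\ne0$, and at most one nonzero root if $b=0$. This
proves injectivity. The last factor of $Z_v$ is a nonzero constant if
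$b=0$. Otherwise it describes an ellipse about the origin $nb$ times,
clockwise for $a>0$ and counterclockwise for $a<0$.
\end{proof}

A shift of $\theta$ shows that the lemma applies equally to
$ce^{at}\cos(b\theta+\phi)$. Such a shift amounts to a rotation of
the $z$-plane.

Suppose now that
\begin{equation}\label{betaN}
\beta(a)=\frac{N}{N-1},\qquad N\in\Z\setminus\{1\}.
\end{equation}
For $N=0$ this requires $\g\ne1$ and $a=-2/(\g-1)$, and (\ref{mode})
is a multiple of $u_0$. For $N\ne0$ it means that $b=N/(N-1)$ and
that $a$ is the positive root of (\ref{conic}); note that $a\ne b$.
Put
$$
\theta=-(N-1)\tau,\qquad \mu=\frac{a+b}{a-b},\qquad k=\frac{a}{a-1}.
$$
Then (\ref{conic}) turns into (\ref{mu}), and (\ref{mode}) turns into
(\ref{param}) up to constant real factors in $z$ and $u$. If
$|\g|>1$, the left-hand side of (\ref{mu}) has opposite signs at
$\pm1$. Since $|\mu|>1$, the other root lies in $(-1,1)$, whence
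$|\mu|>|2N-1|$. If $\g=1$, then $\mu=2N-1$.

The next statement is contained in \cite{Tk} for $N\geq2$. For the
singular solutions compare \cite{Ar86}, \cite{KV}.

\begin{prop}\label{prop:N}
For $N\in\Z\setminus\{1\}$ the function $u_N$ is $\g$-harmonic in
$\C\setminus\{0\}$. It extends to an entire solution if and only if
$N\geq2$. It is algebraic if and only if $\g\in\Q$ and
$N\in\Ind(\g)$.
\end{prop}

\begin{proof}
The case $N=0$ is immediate. Let $N\ne0$ and $M=2N-1$. The derivative
of $\arg z$ with respect to $\tau$ in (\ref{param}) has the sign of
$$
\mu^2-M-\mu(M-1)\cos2N\tau,
$$
which lies between $(\mu+1)(\mu-M)$ and $(\mu-1)(\mu+M)$. So it is
positive, apart from isolated zeros when $\g=1$. The total increment
of $\arg z$ is $2\pi$, since $|\mu|>1$. Hence $(h,\tau)\mapsto z$ is
a homeomorphism of $(0,\infty)\times\R/2\pi\Z$ onto
$\C\setminus\{0\}$.

For $|\g|>1$ it is a diffeomorphism, and $u_N$ is a classical
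solution. If $N\geq2$, then $b>1$, $a>1$ and $k>1$. Thus
$u_N\in C^1(\C)$, and it is a weak solution across the origin. If
$N<0$, then $0<a<1$ and $k<0$, so $u_N$ is unbounded there. The case
$\g=1$ follows by letting $\g\downarrow1$, as viscosity solutions are
stable under locally uniform limits.

By Theorem~\ref{thm:local} and (\ref{mode}), $u_N$ is algebraic if
and only if $a\in\Q$, that is, $\mu\in\Q$. By (\ref{mu}) this means
that $\g\in\Q$ and $N\in\Ind(\g)$.
\end{proof}

\section{Algebraic solutions with isolated singularities}

Throughout this section $E\subset\C$ is a finite set, possibly empty,
and $u$ is an algebraic $\g$-harmonic function in
$\Omega=\C\setminus E$ with $|G|$ nonconstant. We first show that a
single potential represents $u$ for all values of $\omega$. This
needs care when $\g=1$, because $u$ might be glued from several
analytic pieces, some of them of type (b).

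Let $\Omega'\ne\emptyset$ be the union of the cells of type (c). The
set $G(\Omega\setminus\Omega')$ has dimension at most one, so it is
nowhere dense. Let $R$ be the finite set of values of $|G|$ in the
cells of type (b). It is empty if $|\g|>1$.

\begin{lem}\label{lem:fibre}
For all $\xi$ outside a finite set $\Lambda$, the fibre $G^{-1}(\xi)$
has finitely many components, each of which is a point or an interval
parallel to $\xi$, possibly unbounded. Intervals occur only if
$|\xi|\in R$.
\end{lem}

\begin{proof}
The fibres are semialgebraic. The complement of the cells has
dimension at most one, so only finitely many fibres meet it in an
infinite set. Let $\Lambda$ consist of the corresponding values $\xi$
and of the values of $G$ in the cells of type (a). Any fibre meets
$\Omega'$ in a finite set. It meets a cell of type (b) in finitely
many curves tangent to $\ker D^2u=\R\xi$. Thus for $\xi\notin\Lambda$
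the fibre lies on finitely many lines parallel to $\xi$, and it is
finite unless $|\xi|\in R$.
\end{proof}

By Theorem~\ref{thm:local}, the potential of $u$ at a point of
$\Omega'$ is an admissible sum, for every branch of $\log G$. By
analytic continuation, the sums arising from one cell differ only by
shifts $\theta\mapsto\theta+2\pi j$, $j\in\Z$. As the frequencies are
rational, the set $\V$ of all these sums is finite. For $v\in\V$ put
$$
S_v=\{\omega\in\C:\ Z_v(\omega)\in\Omega,\quad
G(Z_v(\omega))=e^\omega,\quad u(Z_v(\omega))=U_v(\omega)\}.
$$
This set has interior points. By construction,
\begin{equation}\label{cover}
z\in\Omega',\ G(z)=e^\omega\quad\Longrightarrow\quad
z=Z_v(\omega),\ \omega\in S_v\ \text{ for some }v\in\V.
\end{equation}

For a suitable integer $m$, the sets $S_v$ and $Z_v^{-1}(E)$ are
$2\pi im$-periodic and are semialgebraic in the variable
$e^{\omega/m}$. If $Z_v$ were equal to a constant $z_0$ on an arc,
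then $v-\scal{z_0}{e^\omega}$ would have zero gradient there. By
Lemma~\ref{lem:uniq} it would be constant, giving $Z_v\equiv z_0$,
which is false. Hence $Z_v^{-1}(E)$ is finite modulo the period.

Fix $v\in\V$, write $Z=Z_v$, and let $W$ be the closure of the
interior of $S_v$. By continuity $W\setminus Z^{-1}(E)\subset S_v$.
For $\omega\in S_v$ denote by $K(\omega)$ the component of
$G^{-1}(e^\omega)$ which contains $Z(\omega)$.

\begin{lem}\label{lem:boundary}
Suppose that $W\ne\C$. Then $\g=1$, the boundary of $W$ consists of
finitely many lines $t=\mathrm{const}$, and $K(\omega)$ is an
unbounded interval parallel to $e^\omega$ for all but countably many
$\omega\in\partial W$.
\end{lem}

\begin{proof}
Up to a discrete set, $\partial W$ is a locally finite union of open
analytic arcs $I$ with the following properties. Locally one side of
$I$, the inner one, lies in $S_v$, and the outer side is disjoint
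from $S_v$. Moreover, $Z(\omega)\notin E$ and $e^\omega\notin\Lambda$
on $I$. Finally, either $e^t\notin R$ everywhere on $I$ (the first
kind), or $\g=1$ and $e^t$ is a constant belonging to $R$ (the second
kind).

Let $\omega\in I$ and suppose that $K=K(\omega)$ is compact. Choose a
bounded open set $D\supset K$ with $\overline D\subset\Omega$ and
$\overline D\cap G^{-1}(e^\omega)=K$. The Brouwer degree
$\deg(G,D,\xi)$ is constant for $\xi$ near $e^\omega$. If in addition
$\xi\notin G(\Omega\setminus\Omega')$, then
$$
\deg(G,D,\xi)=-\#\bigl(G^{-1}(\xi)\cap D\bigr),
$$
since $\det D^2u<0$ in $\Omega'$. For $\omega'$ near $\omega$ on the
inner side, $e^{\omega'}$ has the preimage $Z(\omega')\in D$. So the
degree is negative. Hence there are points $\omega_j\to\omega$ on the
outer side and $z_j\in D\cap\Omega'$ with $G(z_j)=e^{\omega_j}$.

By (\ref{cover}), after passing to a subsequence, we have
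$z_j=Z_{v'}(\omega_j)$ and $\omega_j\in S_{v'}$ for a fixed
$v'\in\V$. Here $v'\ne v$, because $\omega_j\notin S_v$. In the limit
$\omega\in S_{v'}$ and $Z_{v'}(\omega)\in K$. The function
$\scal{z}{e^\omega}-u(z)$ is constant on $K$, so
$v'(\omega)=v(\omega)$. If $I$ is of the first kind, then $K$ is a
point, and by (\ref{inverse}) the gradients of $v'$ and $v$ agree at
$\omega$ as well.

Suppose this happened at infinitely many points of a compact subarc
of $I$. Then one $v'$ would serve infinitely many of them, and by
analyticity the above equalities would hold on all of $I$. For arcs
of either kind this contradicts Lemma~\ref{lem:uniq}. Thus
$K(\omega)$ is noncompact for all but countably many $\omega\in I$.
In particular, there are no arcs of the first kind. It follows that
$\g=1$ and that $W$ is a union of strips and half-planes bounded by
lines with $e^t\in R$.

If $K(\omega)$ is bounded but not compact, it has an endpoint
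$z_0\in E$, because it is closed in $\Omega$. Then $Z(\omega)-z_0$ is
parallel to $e^\omega$, that is,
$$
\partial_\theta\bigl(v-\scal{z_0}{e^\omega}\bigr)
=\scal{Z(\omega)-z_0}{ie^\omega}=0.
$$
If this held for one $z_0$ at infinitely many points of a compact
subarc, then $v-\scal{z_0}{e^\omega}$ would be constant on $I$.
Lemma~\ref{lem:uniq} would again give $Z\equiv z_0$. So this case,
too, occurs at only countably many points.
\end{proof}

\begin{lem}\label{lem:whole}
$W=\C$.
\end{lem}

\begin{proof}
Otherwise $\g=1$, and $\partial W$ contains a line $t=t_0$.

We first show that $W$ cannot adjoin this line from the side $t<t_0$.
By (\ref{jac}) and Lemma~\ref{lem:uniq}, applied to
$\partial_\theta U_v$, the Jacobian of $Z$ has only isolated zeros on
the line. So we can choose $\omega=t_0+i\theta$ such that the
Jacobian is nonzero and $K(\omega)$ is an unbounded interval parallel
to $\nu=e^{i\theta}$. Near $z_1=Z(\omega)$, formulas (\ref{inverse})
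define an analytic solution $\tilde u$ with invertible Hessian. For
$g=|\nabla\tilde u|^2/2$ the equation says that
$\scal{\nabla\tilde u}{\nabla g}=0$. This identity and its derivative
in the direction $\nu$ give
$$
g_\nu(z_1)=0,\qquad g_{\nu\nu}(z_1)=-|D^2\tilde u(z_1)\nu|^2<0.
$$
Hence, for small $s\ne0$, we have $z_1+s\nu=Z(\omega')$ with
$\omega'$ close to $\omega$ and $\operatorname{Re}\omega'<t_0$. If
these $\omega'$ belonged to $W$, we would get $|G(z_1+s\nu)|<e^{t_0}$,
and $K(\omega)$ would be a point. This proves the claim. It applies
to every boundary line, so
$$
W=\{t\geq t_0\}.
$$

Next we show that $v$ is $2\pi$-periodic in $\theta$. The condition
that $G=e^\omega$ on the ray from $Z(\omega)$ in the direction
$e^\omega$ is semialgebraic in $e^{\omega/m}$, and likewise for the
direction $-e^\omega$. By Lemma~\ref{lem:boundary} there are
therefore a nondegenerate compact interval $J$ of length less than
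$\pi/2$ and signs $\epsilon_0,\epsilon_1,\epsilon_2$ such that, for
$\theta\in J$ and $j=0,1,2$,
$$
G=(-1)^je^{t_0+i\theta}\quad\text{on the ray}\quad
\ell_j(\theta)=Z(t_0+i\theta+i\pi j)+\epsilon_je^{i\theta}[0,\infty)
\subset\Omega.
$$
This ray lies on the line $\scal{z}{ie^{i\theta}}=h_j(\theta)$, where
$$
h_j(\theta)=(-1)^je^{-t_0}v_\theta(t_0,\theta+\pi j).
$$
Two of the three signs agree, say $\epsilon_j=\epsilon_l=\epsilon$
with $j<l$. Let $\phi$ be an interior point of $J$ and let
$z=\epsilon\rho e^{i\phi}$ with $\rho$ large. The function
$$
\scal{z}{ie^{i\theta}}-h_j(\theta)=\epsilon\rho\sin(\phi-\theta)-h_j(\theta)
$$
changes sign on $J$. So it has a zero $\theta_j$, and
$\theta_j\to\phi$ as $\rho\to\infty$. The initial points of the rays
are bounded, hence $z\in\ell_j(\theta_j)$ for large $\rho$. In the
same way $z\in\ell_l(\theta_l)$. Comparing the two values of $G(z)$,
we find $j=0$, $l=2$ and $\theta_0=\theta_2$. Thus
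$h_0(\theta_0)=h_2(\theta_0)$, and in the limit
$h_0(\phi)=h_2(\phi)$. By Lemma~\ref{lem:uniq}, $v_\theta$ is
$2\pi$-periodic, so all frequencies of $v$ are integers.

Since $Z$ is nonconstant, the largest frequency $b$ is at least $2$,
and the largest exponent is $a=b^2>1$. By Lemma~\ref{lem:wind}, the
closed curves $\theta\mapsto Z(t+i\theta)$, $0\leq\theta\leq2\pi$,
tend to infinity as $t\to+\infty$ and wind $1-b\ne0$ times about the
origin. For large $t$ such a curve meets a fixed ray
$\ell_0(\theta)$. At the point of intersection $|G|$ equals both
$e^t$ and $e^{t_0}$, a contradiction.
\end{proof}

\begin{thm}\label{thm:global}
Let $|\g|>1$ or $\g=1$, and let $E\subset\C$ be finite. If $u$ is an
algebraic $\g$-harmonic function in $\C\setminus E$ and $|\nabla u|$
is not constant, then $\g\in\Q$ and $u$ has the form
{\rm(\ref{equiv})}. Conversely, for $\g\in\Q$ every function
{\rm(\ref{equiv})} is algebraic and $\g$-harmonic in
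$\C\setminus\{z_0\}$.
\end{thm}

\begin{proof}
The converse is Proposition~\ref{prop:N}. For the direct statement,
translate $u$ and add a constant so that $v$ has no trivial terms. By
Lemma~\ref{lem:whole},
\begin{equation}\label{global}
G(Z(\omega))=e^\omega,\quad u(Z(\omega))=U_v(\omega)
\qquad\text{whenever }Z(\omega)\notin E.
\end{equation}
It follows that $Z$ is injective in every disk of radius less than
$\pi$ which meets $Z^{-1}(E)$ at most at its centre. By invariance of
domain, $Z$ is an open map.

Let $n$ be the least positive integer such that $2\pi in$ is a period
of $Z$. We claim that $Z$ is injective on $\C/2\pi in\Z$. Suppose
$Z(\omega_1)=Z(\omega_2)$, and let $D_1$, $D_2$ be disks of small
radius $\varepsilon$ about these points. The set
$D_1\cap Z^{-1}(Z(D_2)\setminus E)$ is open and nonempty. By
(\ref{global}), on this set $Z(\omega)=Z(\omega+2\pi ij)$, where $j$
is the unique integer with $|\omega_2-\omega_1-2\pi ij|<2\varepsilon$.
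By analyticity $2\pi ij$ is a period, so $n$ divides $j$. Letting
$\varepsilon\to0$ gives $\omega_2-\omega_1=2\pi ij$, and the claim
follows.

Thus all the curves
$$
\Gamma_t:\ \theta\mapsto Z(t+i\theta),\qquad 0\leq\theta\leq2\pi n,
$$
are Jordan curves. The signed area enclosed by $\Gamma_t$ is
continuous in $t$ and never zero. So they all have the same
orientation $\epsilon=\pm1$, and their winding numbers take only the
values $0$ and $\epsilon$.

Let $a_-$ and $a_+$ be the smallest and the largest exponent in $v$.
As $t\to\pm\infty$, the term with exponent $a_\pm$ dominates in $Z$,
uniformly in $\theta$. By Lemma~\ref{lem:wind}, the winding number of
$\Gamma_t$ about the origin is then $n(1-\beta(a_\pm))$, which is
nonzero since $a_\pm\ne1$. Therefore
$$
n(1-\beta(a_-))=\epsilon=n(1-\beta(a_+)).
$$
As $\beta$ is injective, $a_-=a_+$. So $v$ consists of a single term,
and (\ref{betaN}) holds with $N=1-\epsilon n$. By
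Section~\ref{sec:N}, $Z$ maps onto $\C\setminus\{0\}$, and
(\ref{global}) shows that $u$ is a multiple of a rotation of $u_N$.
Finally, $\g\in\Q$ and $N\in\Ind(\g)$ by Proposition~\ref{prop:N}.
\end{proof}

Lemma~\ref{lem:cells} and Proposition~\ref{prop:N} now give the
following.

\begin{cor}
For $|\g|>1$ or $\g=1$, the entire algebraic $\g$-harmonic functions
are the affine functions and, if $\g\in\Q$, the functions
{\rm(\ref{equiv})} with $N\geq2$.
\end{cor}

\section{The number of algebraic solutions}\label{sec:count}

We have $\Ind(1)=\Z\setminus\{1\}$ and $\Ind(-\g)=\Ind(\g)$. So let
$\g=p/q$ with coprime integers $p>q\geq1$, and put
$$
n=q^2(p^2-q^2),\qquad\text{so that}\quad p<n\leq p^4/4.
$$

\begin{lem}\label{lem:div}
To each nonzero $N\in\Ind(\g)$ one can assign, injectively, an
integer $d$ such that
$$
d\mid n,\qquad d\equiv q^2\pmod p,\qquad 0<2Nd\leq q^2-1.
$$
\end{lem}

\begin{proof}
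The left-hand side of (\ref{mu}) has opposite signs at $0$ and $1$.
Let $j/q$ be its root in $(0,1)$. Then
$j=Np\pm\sqrt{N^2p^2-(2N-1)q^2}$ is an integer, and $1\leq j\leq q-1$.
With $d=q^2-pj$, equation (\ref{mu}) becomes
\begin{equation}\label{Nd}
2Nd=q^2-j^2.
\end{equation}
This gives the inequalities. It also shows that $d$ divides
$$
p^2(q^2-j^2)=p^2q^2-(q^2-d)^2=n+d(2q^2-d),
$$
so $d\mid n$. Finally, $d$ determines $j$, and then $N$.
\end{proof}

We use two results from number theory. The first sharpens a theorem
of Lenstra \cite{Len}.

\medskip
\noindent\textbf{Theorem A} (\cite{CHN}). \textit{Let
$0\leq r<s<n$ be integers with $\gcd(r,s)=1$ and $s\geq n^\alpha$,
where $\alpha>1/4$. Then $n$ has $O((\alpha-1/4)^{-3/2})$ positive
divisors congruent to $r$ modulo $s$.}
\medskip

The second is the joint radical inequality of \cite{OAI}, which we
quote from \cite[Proposition~1.1]{Rad}. Here $\rad m$ is the product
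of the primes dividing $m$.

\medskip
\noindent\textbf{Theorem B.} \textit{For every integer $r\geq1$ and
every rational $\eta\in(0,1)$ there are a nonzero polynomial
$H\in\Q[X_1,\dots,X_r]$ and a constant $C_0$ with the following
property. If $A_i>B_i\geq1$ are coprime integers for $1\leq i\leq r$
and $H(A_1/B_1,\dots,A_r/B_r)\ne0$, then}
$$
(1-\eta)\sum_{i=1}^r\log A_i\leq
\log\rad\prod_{i=1}^rA_iB_i(A_i-B_i)+C_0.
$$

\begin{thm}\label{thm:count}
Let $|\g|=p/q>1$ in lowest terms. There are absolute constants $C_1$,
$C_2$ such that:
\begin{itemize}
\item[(i)] $|N|\leq(q^2-1)/2$ for all $N\in\Ind(\g)$, and this bound
is attained whenever $q\geq3$ is odd and $p=q^2\pm1$;
\item[(ii)] $\#\Ind(\g)\leq1+C_1(\log q)^{3/2}$;
\item[(iii)] $\#\Ind(\g)\leq C_2$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The bound follows from Lemma~\ref{lem:div}. If $p=q^2\pm1$ and
$N=\mp(q^2-1)/2$, then (\ref{Nd}) holds with $j=1$. So (\ref{mu}) has
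the rational root $1/q$, and $N\in\Ind(\g)$.

(ii) We may assume that $\Ind(\g)\ne\{0\}$. Then $q\geq2$ and
$p\leq q^2-d<2q^2$, so $\log n=O(\log q)$. For
$\alpha=\frac14+\frac{\log2}{2\log n}$ we have
$n^\alpha=\sqrt2\,n^{1/4}\leq p$. It remains to apply Theorem~A to
the divisors $|d|$, which lie in the classes $\pm q^2$ modulo $p$.

(iii) We follow the proof of \cite[Theorem~1.2]{Rad}, with a
congruence in place of a short interval. Take $r=7$ and $\eta=1/14$
in Theorem~B, and let $L$ be the degree of $H$. If $\log p\leq C_0$,
then $\#\Ind(\g)\leq q^2<e^{2C_0}$ by (i). Assume that $\log p>C_0$.

Let $d_0<d_1<\dots<d_l$ be the absolute values of those integers $d$
from Lemma~\ref{lem:div} which have a given sign, and suppose that
$l>L$. A nonzero polynomial of degree $L$ cannot vanish on $Y^7$ if
$\#Y>L$. Hence there are fractions $A_1/B_1,\dots,A_7/B_7$ in lowest
terms, taken from $Y=\{d_1/d_0,\dots,d_l/d_0\}$ with repetitions
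allowed, at which $H$ does not vanish.

Here $A_i$ and $B_i$ divide $n$, and $B_i<A_i<p^2$. The numbers
$d_0,\dots,d_l$ are congruent modulo $p$ and prime to $p$, so $p$
divides each $A_i-B_i$. Therefore
$$
\rad\prod_{i=1}^7A_iB_i(A_i-B_i)\leq np\prod_{i=1}^7\frac{A_i-B_i}{p}
\leq p^{-2}\prod_{i=1}^7A_i.
$$
Theorem~B now yields
$$
2\log p\leq\frac1{14}\sum_{i=1}^7\log A_i+C_0\leq\log p+C_0,
$$
a contradiction. Thus $l\leq L$ for both signs, and
$\#\Ind(\g)\leq2L+3$.
\end{proof}

Combining (iii) with Theorem~\ref{thm:global} and
Lemma~\ref{lem:cells}, we obtain the following.

\begin{cor}\label{cor:uniform}
For every real $\g$ with $|\g|>1$ there are at most $C_2$ nonaffine
algebraic $\g$-harmonic functions defined outside a finite set, up to
rigid motions of the plane and the changes $u\mapsto cu+c'$.
\end{cor}

\section{Concluding remarks}

The finite set in Theorem~\ref{thm:global} cannot be replaced by a
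disk. For $\g=2$ the sum $v=e^{-2t}+e^{6t}\cos4\theta$ is admissible.
In terms of $\xi=e^\omega$ we have $Z_v=-2\xi|\xi|^{-4}+O(|\xi|^5)$,
and this is a diffeomorphism of a small punctured disk onto a
neighbourhood of infinity. It defines an algebraic solution outside a
disk which is not of the form (\ref{equiv}).

The case $p=q^2-1$ of Theorem~\ref{thm:count}(i) shows that the
inequality $p\leq q^2-2$ in \cite[Proposition~6.1]{Tk} should read
$p\leq q^2-1$, as in \cite[Theorem~5.5]{Tk}. For instance, $\g=8/3$
and $N=4$ give $\mu=21$ and $k=22/7$.

Our proof gives no numerical value for $C_2$, and we do not know the
best one. It is at least $3$. Indeed, $\{0,2,3\}\subset\Ind(67/45)$,
because
$$
4\cdot67^2-3\cdot45^2=109^2,\qquad 9\cdot67^2-5\cdot45^2=174^2.
$$

\end{document}
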